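\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\noindent{\Large\bf Liouville integrability of self-dual gravity\\[2mm] depends on the signature}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
The complex Monge-Amp\`ere equation ($CMA$), which governs self-dual gravity in four real dimensions, is known to be multi-Hamiltonian. We ask whether it is also integrable in the sense of Liouville near flat space. In Euclidean signature it is. For small real-analytic Cauchy data on any three-torus or on $\R^3$ we construct a convergent canonical transformation, and its inverse, which turns $CMA$ into the Laplace equation. It yields a complete set of commuting integrals and diagonalizes both recursion operators. The transformation narrows the strip of analyticity in proportion to the size of the data, and we prove that this loss is unavoidable. In ultra-hyperbolic signature the answer is negative on every three-torus: the action of an oscillatory mode is never the quadratic part of an analytic integral.
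\end{abstract}

\noindent PACS numbers: 04.20.Jb, 02.30.Ik\\
AMS classification scheme numbers: 37K10, 35Q75, 32W20

\section{Introduction}

Nutku, Sheftel, Kalayci and Yaz{\i}c{\i} \cite{nsky} found two real recursion operators and a multi-Hamiltonian structure for the complex Monge-Amp\`ere equation, in both Euclidean and ultra-hyperbolic signature. This is complete integrability in the sense of Magri \cite{magri}. Similar structures are known for other heavenly equations \cite{dm,nns,smy,sy}, and the first nonlocal flows of $CMA$ were computed in \cite{sheftel}. These results do not show that there is one commuting integral for each degree of freedom. In fact, as we shall see, the hierarchy generated from the Hamiltonian is far too small for that. The stronger property is the existence of Birkhoff coordinates, the Cartesian form of action-angle variables known for equations such as KdV \cite{kp}. In this paper we prove that near flat space $CMA$ has such coordinates in Euclidean signature, and that with periodic boundary conditions it has none in ultra-hyperbolic signature.

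The closest earlier results are formal. Penrose's construction \cite{penrose} leads to a formal solution of the Cauchy problem for the second heavenly equation \cite{ms}, and to an expansion of self-dual metrics in plane waves indexed by trees \cite{rs,bdpr,ams,miller}. Adamo, Mason and Sharma \cite{ams} obtain this expansion for the K\"ahler potential. Miller \cite{miller} shows, for the second heavenly equation, that its derivatives with respect to the amplitudes are eigenvectors of the recursion operator. Formal transformations of self-dual theories to free fields are used in light-cone perturbation theory \cite{mansfield,at}, with the caveat that they are not in general well defined \cite{msw}. Our starting point is the tree expansion. What we add is its inverse, the convergence of both series, their canonical character, and the two negative results.

In section \ref{s2} we set up the $CMA$ system near the flat solution and state the existence of Birkhoff coordinates (Theorem \ref{main}). In section \ref{s3} we rederive the tree expansion in the form that we need. In section \ref{s4} we compute the symplectic form and the recursion operators in terms of its amplitudes. In section \ref{s5} we recover the amplitudes from the Cauchy data. In section \ref{s6} we prove convergence and extend the result to decaying data (Theorem \ref{decay}). In section \ref{s7} we show that the size of the domain in Theorem \ref{main} has the optimal order (Theorem \ref{sharp}). In section \ref{s8} we prove the absence of action variables in ultra-hyperbolic signature (Theorem \ref{nogo}).

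\section{Complex Monge-Amp\`ere system near the flat solution}
\label{s2}

The equation is $u_{1\bar1}u_{2\bar2}-u_{1\bar2}u_{2\bar1}=\varepsilon$, with $\varepsilon=1$ in Euclidean and $\varepsilon=-1$ in ultra-hyperbolic signature \cite{pleb}. As in \cite{nsky}, let $z^1=(t+ix)/2$, $z^2=(y+iz)/2$ and $\Delta=D_y^2+D_z^2$. We write $r=(x,y,z)$ and
\[
u=\tfrac12\varepsilon x^2+\tfrac14(y^2+z^2)+\phi ,
\]
where $\phi$ is periodic in $r$ with respect to an arbitrary lattice. Let $\T$ be the quotient torus, $\Gamma$ the dual lattice, $\av{\cdot}$ the mean over $\T$, and $f=\sum_{k\in\Gamma}\hat f(k)e^{ik\cdot r}$. The equation becomes
\begin{equation}\label{E}
E(\phi):=\phi_{1\bar1}+\varepsilon\phi_{2\bar2}+\phi_{1\bar1}\phi_{2\bar2}-\phi_{1\bar2}\phi_{2\bar1}=0 .
\end{equation}
With $v=\phi_t$ and
\[
a=1+\Delta\phi,\qquad b=\phi_{xy}-v_z,\qquad c=v_y+\phi_{xz},\qquad Q=\frac{b^2+c^2+\varepsilon}{a},
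\]
it is the $CMA$ system
\begin{equation}\label{sys}
\phi_t=v,\qquad v_t=Q-\varepsilon-\phi_{xx}.
\end{equation}

A tangent vector to the phase space is a pair $(f,f_t)$ of functions on $\T$, which we denote by $f$. Put
\[
Lf=af_x-bf_y-cf_z,\qquad Tf=af_t-cf_y+bf_z .
\]
The operator $L$ is skew-symmetric because $a_x=b_y+c_z$. The symplectic form of \cite{nsky}, and the Hamiltonian with the flat background removed, are
\begin{equation}\label{OmH}
\Omega(f,g)=\av{gTf-fTg},\qquad
H=\tfrac12\av{av^2-\phi_x^2-(\varepsilon+\phi_{xx})(\phi_y^2+\phi_z^2)} .
\end{equation}
The Hamiltonian vector field $X_F=J_0\,\delta F$ of a functional $F$ is defined by $\Omega(f,X_F)=dF(f)$, and $X_H$ is (\ref{sys}). In place of the means of $\phi$ and $v$ we use
\[
Y=\av{\phi(1+\tfrac12\Delta\phi)},\qquad M=\av{av}.
\]
If $1$ and $t$ denote the tangent vectors $(1,0)$ and $(0,1)$, integration by parts gives
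\begin{equation}\label{YM}
dM=\Omega(\cdot,1),\qquad dY=\Omega(t,\cdot),
\end{equation}
and $Y_t=M$ along the flow.

A \emph{mode} is a pair $p=(\omega,k)$ with $k\in\Gamma$ and $\omega^2=k_x^2+\varepsilon k_\perp^2\ne0$, where $k_\perp=(k_y^2+k_z^2)^{1/2}$. The plane wave $e^{p\cdot X}$, with $p\cdot X=\omega t+ik\cdot r$, solves the linearization of (\ref{E}) at zero. We call $p$ \emph{axial} if $k_\perp=0$ and \emph{regular} otherwise. A second mode is written $q=(\omega',l)$.

For $\sigma>0$ let $\cX_\sigma$ be the Banach space of complex Cauchy data for which the seminorm
\[
\|(\phi,v)\|_\sigma=\sum_{k\ne0}\bigl(|k||\hat\phi(k)|+|\hat v(k)|\bigr)e^{\sigma|k|}
\]
is finite. Its norm also includes $|\av{\phi}|+|\av{v}|$. Let $\ell_\sigma$ be the space of sequences of amplitudes $\alpha=(\alpha_p)$ with $\|\alpha\|_\sigma=\sum_p|k||\alpha_p|e^{\sigma|k|}<\infty$. For $\varepsilon=1$ analytic data are the natural class, since by elliptic regularity a smooth real solution defined on both sides of $t=0$ is analytic.

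\begin{theorem}\label{main}
Let $\varepsilon=1$. There are power series $\Phi$ and $\Psi$ which, for all $0<\sigma'<\sigma$, define holomorphic maps
\[
\Phi:\C^2\times\Bigl\{\|\alpha\|_\sigma<\frac{\sigma-\sigma'}2\Bigr\}\to\cX_{\sigma'},\qquad
\Psi:\Bigl\{\|(\phi,v)\|_\sigma<\frac{\sigma-\sigma'}2\Bigr\}\to\C^2\times\ell_{\sigma'} .
\]
For both maps $\|\cdot\|_{\sigma'}$ of the image is at most $4\|\cdot\|_\sigma$ of the argument. On the sets $\|\cdot\|_\sigma<\sigma/16$ they have the following properties.

\emph{(a)} They are inverse to each other. The components of $\Psi$ are $Y$, $M$ and functionals $\alpha_p$ with linear part $\frac12(\hat\phi(k)+\hat v(k)/\omega)$. Real data correspond to real $Y,M$ and $\alpha_{(\omega,-k)}=\overline{\alpha_{(\omega,k)}}$.

\emph{(b)} With $I_p=\alpha_p\alpha_{-p}$,
\begin{equation}\label{normal}
\Omega=dM\wedge dY+\sum_{\omega>0}2\omega\,d\alpha_p\wedge d\alpha_{-p},\qquad
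H=\tfrac12M^2-\sum_{\omega>0}2\omega^2I_p ,
\end{equation}
and the $CMA$ system becomes $Y_t=M$, $M_t=0$, $(\alpha_p)_t=\omega\alpha_p$.

\emph{(c)} $M$ and the $I_p$, $\omega>0$, are independent integrals in involution. They are complete: the Taylor series of any holomorphic functional that commutes with all of them is a series in $M$ and the $I_p$.
\end{theorem}

The constants do not depend on the lattice, and no arithmetic condition is imposed on it. On real data the real and imaginary parts of the $I_p$ are real integrals. The proof occupies sections \ref{s3}--\ref{s6}. Until section \ref{s6} all series are formal power series in finitely many variables, whose coefficients are finite sums of exponentials.

\section{Nonlinear superposition of plane waves}
\label{s3}

In this section $\varepsilon=\pm1$. Writing $p\cdot X=p_1z^1+p_2z^2+p_{\bar1}\bar z^1+p_{\bar2}\bar z^2$, we have
\[
p_1=\omega+k_x,\qquad p_{\bar1}=\omega-k_x,\qquad p_2=ik_y+k_z,\qquad p_{\bar2}=ik_y-k_z .
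\]
A regular mode has a spectral parameter $\lambda_p\ne0$, defined by
\begin{equation}\label{lam}
p_{\bar1}=\lambda_pp_2,\qquad p_{\bar2}=-\varepsilon\lambda_pp_1 .
\end{equation}
Put $\rho=\frac i2(\lambda+\varepsilon/\lambda)$ and $\tau=\frac12(\lambda-\varepsilon/\lambda)$, so that $\rho^2+\tau^2=-\varepsilon$ and $\lambda=\tau-i\rho$. We attach to $p$ the vectors
\[
m_p=(1,\rho_p,\tau_p)=\Bigl(1,\frac{i\omega k_z-k_xk_y}{k_\perp^2},\frac{-i\omega k_y-k_xk_z}{k_\perp^2}\Bigr),\qquad e_p=(\omega,-ik_z,ik_y),
\]
and $\tilde m_p=m_{(-\omega,k)}$. With the bilinear dot product,
\begin{equation}\label{vec}
m_p\cdot k=\tilde m_p\cdot k=0,\qquad m_p\cdot e_p=2\omega,\qquad e_p\times k=-ik_\perp^2\tilde m_p .
\end{equation}
For $\varepsilon=1$ we also have
\begin{equation}\label{vec1}
\tilde m_p=\bar m_p,\qquad m_p\cdot m_p=0,\qquad m_p\times k=i\omega m_p,\qquad |m_p|^2=2|k|^2/k_\perp^2 .
\end{equation}
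In that case $m_p$ determines $k/\omega$, so $\lambda_p=\lambda_q$ if and only if $p$ and $q$ are proportional.

For regular modes with $\lambda_p\ne\lambda_q$ put
\begin{equation}\label{S}
S_{pq}=\frac{p_{\bar1}q_{\bar2}-p_{\bar2}q_{\bar1}}{\lambda_p-\lambda_q}=S_{qp}.
\end{equation}
Put $S_{pq}=0$ if $p$ and $q$ are proportional or one of them is axial. For $\varepsilon=1$ the number $p_{\bar1}$ is real and $\overline{p_2}=-p_{\bar2}$, so $p_{\bar1}=-\bar\lambda_pp_{\bar2}$. Hence (\ref{S}) becomes
\begin{equation}\label{phase}
S_{pq}=-p_{\bar2}q_{\bar2}\,\frac{\bar\lambda_p-\bar\lambda_q}{\lambda_p-\lambda_q},\qquad |S_{pq}|=k_\perp l_\perp\qquad(\varepsilon=1).
\end{equation}
Thus there are no small divisors in Euclidean signature, although the $\lambda_p$ are dense in the plane.

Take a finite set of modes in which regular modes with equal $\lambda$ are proportional. The equations
\begin{equation}\label{tree}
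g_p=\alpha_pe^{\theta_p},\qquad \theta_p=p\cdot X+\sum_qS_{pq}g_q,\qquad
\phi_\alpha=\sum_pg_p-\tfrac12\sum_{p,q}S_{pq}g_pg_q
\end{equation}
determine $g_p$, $\theta_p$ and $\phi_\alpha$ recursively. This is a closed form of the tree expansion of \cite{ams,miller}, and the following proof is the standard twistor argument.

\begin{lemma}\label{sup}
The series $\phi_\alpha$ solves (\ref{E}), and
\begin{equation}\label{der}
\frac{\partial\phi_\alpha}{\partial\alpha_p}=e^{\theta_p},\qquad \partial_t\phi_\alpha=\sum_p\omega g_p,\qquad \nabla\phi_\alpha=\sum_pik\,g_p .
\end{equation}
For regular $p$ every function $f$ of $\theta_p$ satisfies
\begin{equation}\label{lax}
Lf=-\rho_pf_y-\tau_pf_z,\qquad Tf=\tau_pf_y-\rho_pf_z .
\end{equation}
\end{lemma}

\begin{proof}
Vary $\alpha$ and $X$ together. Since $S$ is symmetric,
\[
d\phi_\alpha=\sum_p\bigl(dg_p-g_p\,d(\theta_p-p\cdot X)\bigr)=\sum_p\bigl(e^{\theta_p}d\alpha_p+g_p\,p\cdot dX\bigr),
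\]
which is (\ref{der}). An axial mode only adds to $\phi_\alpha$ a holomorphic or antiholomorphic function of $z^1$. This changes neither $E$ nor $a,b,c$, so we may assume that all modes are regular. From now on $d$ acts on $X$ only. Put
\begin{equation}\label{mu}
\mu^1=z^1-\varepsilon\lambda\bar z^2+\varepsilon\lambda\sum_q\frac{q_{\bar1}g_q}{\lambda-\lambda_q},\qquad
\mu^2=z^2+\lambda\bar z^1+\lambda\sum_q\frac{q_{\bar2}g_q}{\lambda-\lambda_q},
\end{equation}
and $\Sigma(\lambda)=d\mu^1\wedge d\mu^2$.

Fix $p$. If $q=\kappa p$ then $\theta_q=\kappa\theta_p$. Separating these modes in (\ref{mu}) and using (\ref{lam}), we get
\begin{equation}\label{pole}
\mu=\mu_{\rm reg}+h(\lambda)\,G(\theta_p)\,(p_2,-p_1),\qquad h=\frac{\varepsilon\lambda\lambda_p}{\lambda-\lambda_p},\qquad G(\theta)=\sum_{q=\kappa p}\kappa\alpha_qe^{\kappa\theta},
\end{equation}
where $\mu_{\rm reg}$ has no pole at $\lambda_p$. The function $\Theta(\lambda)=p_1\mu^1+p_2\mu^2=p_1\mu^1_{\rm reg}+p_2\mu^2_{\rm reg}$ has no pole there either, and $\Theta(\lambda_p)=\theta_p$ by (\ref{lam}) and (\ref{S}). Now
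\[
\Sigma=d\mu^1_{\rm reg}\wedge d\mu^2_{\rm reg}+h\,dG(\theta_p)\wedge d\Theta(\lambda),
\]
and the residue at $\lambda_p$ is a multiple of $d\theta_p\wedge d\theta_p=0$. So $\Sigma$ is a polynomial in $\lambda$. By (\ref{der}), as $\lambda\to\infty$,
\[
\mu^1=-\varepsilon\lambda\bar z^2+z^1+\varepsilon\phi_{\bar1}+O(\lambda^{-1}),\qquad
\mu^2=\lambda\bar z^1+z^2+\phi_{\bar2}+O(\lambda^{-1}).
\]
Together with the value at $\lambda=0$ this gives
\[
\Sigma=dz^1\wedge dz^2+\varepsilon\lambda\,\partial\bar\partial u+\varepsilon\lambda^2d\bar z^1\wedge d\bar z^2 .
\]
The coefficient of $\lambda^2$ in $\Sigma\wedge\Sigma=0$ is $CMA$. In real variables, omitting the term in $dt\wedge dx$,
\begin{equation}\label{Sreal}
\frac{2i}{\varepsilon\lambda}\Sigma=a\,dy\wedge dz+dx\wedge\bigl((\tau-c)dy+(b-\rho)dz\bigr)+dt\wedge\bigl((b+\rho)dy+(c+\tau)dz\bigr).
\end{equation}
Finally $d\Theta(\lambda)\wedge\Sigma(\lambda)=0$ for all $\lambda$. At $\lambda=\lambda_p$ the components of this equation along $dx\wedge dy\wedge dz$ and $dt\wedge dy\wedge dz$ are (\ref{lax}).
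\end{proof}

\section{Symplectic structure and recursion operators}
\label{s4}

In sections \ref{s4}--\ref{s6} we take $\varepsilon=1$, so Lemma \ref{sup} applies to every finite set of modes.

\begin{lemma}\label{pair}
On the background $\phi_\alpha$ we have $\Omega(e^{\theta_p},1)=0$ for every $p$. Moreover $\Omega(e^{\theta_p},e^{\theta_q})$ equals $2\omega$ if $q=-p$ and vanishes otherwise.
\end{lemma}

\begin{proof}
Let $f=e^{\theta_p}$ and $g=e^{\theta_q}$. Suppose first that both modes are regular, and put $B=(\av{gf_y},\av{gf_z})$. By (\ref{lax}),
\[
\Omega(f,g)=(\tau_p+\tau_q)B_1-(\rho_p+\rho_q)B_2 .
\]
The identity $\av{gLf+fLg}=0$ says that $B$ is orthogonal to $(\rho_p-\rho_q,\tau_p-\tau_q)$. So is the vector $(\rho_p+\rho_q,\tau_p+\tau_q)$, because $\rho^2+\tau^2$ is constant. If $\lambda_p\ne\lambda_q$, this vector and $B$ are therefore linearly dependent, and $\Omega(f,g)=0$. If $q=\kappa p$, then $B=\av{e^{(1+\kappa)\theta_p}(D_y\theta_p,D_z\theta_p)}$. For $\kappa\ne-1$ this is the mean of a derivative and vanishes. For $\kappa=-1$ it is $(ik_y,ik_z)$, and $\Omega(f,g)=2\omega$ by (\ref{vec}).

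Now let $p$ be regular and let $g$ be $1$ or an axial wave. Then $g$ does not depend on $y,z$, so $\av{gTf}=\av{gLf}=0$ by (\ref{lax}). Also $g_t$ is a constant multiple of $g_x$. Hence $\Omega(f,g)=-\av{afg_t}$ is a multiple of $\av{fLg}=-\av{gLf}=0$. If neither $f$ nor $g$ depends on $y,z$, the term $\Delta\phi$ in $a$ averages out and $\Omega(f,g)=\av{gf_t-fg_t}$, which has the stated value.
\end{proof}

By (\ref{YM}), (\ref{der}) and Lemma \ref{pair}, $M(\phi_\alpha)=0$. We define $\Phi(Y,M,\alpha)$ as the Cauchy data at $t=0$ of the solution
\begin{equation}\label{Phi}
\phi=\phi_\alpha+Mt+\bigl(Y-Y(\phi_\alpha)|_{t=0}\bigr).
\end{equation}
The functionals $Y$ and $M$ take the prescribed values on these data. The coordinate vector fields are $\partial_Y=1$, $\partial_M=t$ and $\partial_p=e^{\theta_p}+{\rm const}$. So (\ref{YM}) and Lemma \ref{pair} give the formula for $\Omega$ in (\ref{normal}). A shift of $t$ in (\ref{tree}) multiplies $\alpha_p$ by $e^{\omega t}$, so the flow is the linear one stated in Theorem \ref{main}(b). The formula for $H$ follows from $dH=\Omega(\cdot,X_H)$. Finally, (\ref{phase}) shows that $S_{pq}$ is conjugated when $k,l$ are replaced by $-k,-l$, since $\lambda_{(\omega,-k)}=-1/\bar\lambda_p$. Hence $\Phi$ respects the reality condition.

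In our notation the recursion operators of \cite{nsky} are
\begin{align*}
R_1f&=(P_1f,\;Qf_z-cf_x+bf_t-D_xP_2f), & P_1f&=-\Delta^{-1}(D_yLf+D_zTf),\\
R_2f&=(P_2f,\;bf_x-Qf_y+cf_t+D_xP_1f), & P_2f&=\Delta^{-1}(D_yTf-D_zLf).
\end{align*}
Let $f=\partial_p$ with $p$ regular. Then (\ref{lax}) gives $P_1f=\rho_pf$ and $P_2f=\tau_pf$, for a suitable choice of the function of $x$ left free by $\Delta^{-1}$. Solving (\ref{lax}) for $f_x$ and $f_t$ we also find
\[
Qf_z=(c+\tau_p)f_x-(b-\rho_p)f_t,\qquad Qf_y=(b+\rho_p)f_x+(c-\tau_p)f_t .
\]
Therefore
\begin{equation}\label{diag}
R_1\partial_p=\rho_p\,\partial_p,\qquad R_2\partial_p=\tau_p\,\partial_p .
\end{equation}
On the regular amplitudes all the Hamiltonian operators $R_1^iR_2^jJ_0$ of \cite{nsky} thus have constant coefficients, and $R_1^2+R_2^2=-1$. The hierarchy generated from $H$ consists there of the formal sums $-\sum2\omega^2\rho_p^i\tau_p^jI_p$. Since $\rho_p$ and $\tau_p$ depend only on the line through $p$, this hierarchy contains only one linear combination of the infinitely many actions on each line.

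\section{Amplitudes as functionals of the Cauchy data}
\label{s5}

Given Cauchy data, put
\[
A=(v-M,-\phi_z,\phi_y),\qquad W=\nabla\times A=(\Delta\phi,-b,-c).
\]
The first equation in (\ref{lax}) reads $(m_p+W)\cdot\nabla f=0$. Solving it directly leads to the small divisors $m_p\cdot l$. We solve instead for the displacement $\psi$ that straightens the level surfaces of $\theta_p$. Moser \cite{moser} studied the persistence of such foliations on almost complex tori by KAM methods. Here the small divisors cancel, because $\Sigma$ is closed.

Fix a regular mode $p$, and write $m=m_p$ and $n=k/\omega$, a real unit vector. Put
\[
N(\psi)=\sum_{j\ge1}\frac{\psi^j}{j!}\,(n\cdot\nabla)^{j-1}W\times n,\qquad
w_l=\begin{cases}n\times l,& l\notin\R k,\\ \bar m,& l\in\R k.\end{cases}
\]
By (\ref{vec}) and (\ref{vec1}), ${\rm Re}\,m$ and ${\rm Im}\,m$ are orthogonal vectors of length $|m|/\sqrt2$ that span $n^\perp$. Hence
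\begin{equation}\label{mult}
\frac{|w_l|}{|w_l\cdot m|}\le\frac{\sqrt2}{|m|}\le1\qquad\text{for all } l .
\end{equation}
The equation
\begin{equation}\label{psi}
\hat\psi(l)=\frac{i\,w_l\cdot\bigl(\hat A(l)+\widehat{N(\psi)}(l)\bigr)}{w_l\cdot m},\qquad l\in\Gamma,
\end{equation}
determines $\psi$ recursively as a power series in $A$. We define $\Psi$ by $Y$, $M$ and
\begin{align}
2\omega\alpha_p&=m\cdot\bigl(\hat A(k)+\widehat{N(\psi)}(k)\bigr) && (p\text{ regular}),\label{areg}\\
2\omega\alpha_p&=\bigl\langle e^{-ik\cdot r}\bigl(av+\omega\phi(1+\tfrac12\Delta\phi)\bigr)\bigr\rangle && (p\text{ axial}).\label{aax}
\end{align}
In both cases the linear part of the right-hand side is $\hat v(k)+\omega\hat\phi(k)$.

\begin{lemma}\label{inv}
$\Psi\circ\Phi$ is the identity.
\end{lemma}

\begin{proof}
For axial $p$, the differential of the right-hand side of (\ref{aax}) is $\Omega(\cdot,e^{-p\cdot X})$. Here $e^{-p\cdot X}=\partial_{-p}$, since $dY(e^{-p\cdot X})=0$. By (\ref{normal}) the differential is $2\omega\,d\alpha_p$, and both sides of (\ref{aax}) vanish at $\alpha=0$.

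Let $p$ be regular. Axial modes and the last two terms of (\ref{Phi}) change $A$ only by a gradient, which does not affect (\ref{psi}) or (\ref{areg}). So we assume that $\phi=\phi_\alpha$ and that all modes are regular. We restrict all forms to $t=0$, and write $\simeq$ for equality modulo differentials of periodic functions. A superscript $0$ denotes the value at $\alpha=0$.

\emph{Step 1: a primitive of $\Sigma-\Sigma^0$.} Let $\nu=\mu-\mu^0$, which is periodic, and put
\[
\eta(\lambda)=\nu^1\,d(\mu^0)^2-\nu^2\,d(\mu^0)^1+\nu^1d\nu^2 ,
\]
where the superscripts $1,2$ label components. Let $\eta_{\rm reg}$ be the same expression formed from $\mu_{\rm reg}$. Substituting (\ref{pole}) and integrating by parts gives
\[
\eta\simeq\eta_{\rm reg}+h\,G(\theta_p)\,d\Theta(\lambda).
\]
The form $G(\theta_p)\,d\theta_p=d\sum_{q=\kappa p}g_q$ is exact. So modulo exact forms $\eta$ has no pole at $\lambda_p$, and likewise none at any other $\lambda_q$. It vanishes at $\lambda=0$ and equals $\lambda\bar\partial\phi+O(1)$ at infinity. Hence $\eta\simeq\lambda\bar\partial\phi$. On $t=0$ we have
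\begin{equation}\label{dbar}
\bar\partial\phi=\tfrac12d\phi+\tfrac1{2i}A\cdot dr .
\end{equation}
From now on $\lambda=\lambda_p$, $\theta=\theta_p$ and $\dot\Theta=\partial_\lambda\Theta(\lambda_p)$. Passing to the limit we obtain
\[
\frac{\lambda}{2i}A\cdot dr\simeq\eta_{\rm reg}+\lambda^2G(\theta)\,d\dot\Theta .
\]
Put $\xi=\mu^2_{\rm reg}/p_1$, so that $d\theta\wedge d\xi=d\mu_{\rm reg}^1\wedge d\mu_{\rm reg}^2$. Write $\theta=\theta^0+\theta'$ and $\xi=\xi^0+\xi'$. Then $\eta_{\rm reg}=\theta'd\xi-\xi'd\theta^0-p_1p_2\,\xi'd\xi'$, and the last term is exact. Thus
\begin{equation}\label{prim}
\frac{\lambda}{2i}A\cdot dr\simeq\theta'd\xi-\xi'd\theta^0+\lambda^2G(\theta)\,d\dot\Theta .
\end{equation}

\emph{Step 2: straightening.} There is a unique periodic series $\psi$ without constant term such that the map $\cF(r)=r+\psi(r)n$ satisfies $\theta\circ\cF=\theta^0=ik\cdot r$. Indeed this condition is the recursion $\theta'\circ\cF=-i\omega\psi$. We pull (\ref{prim}) back by $\cF$. Write $\approx$ for equality modulo exact forms and periodic multiples of $k\cdot dr$.

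Cartan's homotopy formula for the maps $r+s\psi n$, $0\le s\le1$, gives
\[
\cF^*(A\cdot dr)\simeq A\cdot dr+\int_0^1\psi\,(W\times n)(r+s\psi n)\,ds\cdot dr=\bigl(A+N(\psi)\bigr)\cdot dr .
\]
No term in $d\psi$ occurs, because $(W\times n)\cdot n=0$. Next, $\xi^0\circ\cF-\xi^0$ is a constant multiple of $\psi$, so
\[
\cF^*(\theta'd\xi-\xi'd\theta^0)=-i\omega\psi\,d(\xi^0\circ\cF+\xi'\circ\cF)-(\xi'\circ\cF)(d\theta^0+i\omega\,d\psi)\approx-i\omega\psi\,d\xi^0 .
\]
Since $\dot\Theta\circ\cF-\dot\Theta^0$ is periodic, we also have $\cF^*(G(\theta)d\dot\Theta)\approx G(\theta^0)\,d\dot\Theta^0$.

It remains to find two constant forms modulo $k\cdot dr$. By (\ref{Sreal}) and $m=n\times im$,
\[
d\theta^0\wedge d\xi^0=\frac{\lambda}{2i}\,(n\cdot dr)\wedge(im\cdot dr),\qquad\text{so}\qquad d\xi^0\equiv\frac{\lambda}{2i\omega}\,m\cdot dr .
\]
By (\ref{lam}), $\lambda\dot\Theta^0=p_{\bar1}\bar z^1+p_{\bar2}\bar z^2$. Its differential is $\bar\partial(p\cdot X)\equiv\frac1{2i}e_p\cdot dr$, as in (\ref{dbar}). Collecting terms, we find
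\begin{equation}\label{key}
\bigl(A+N(\psi)+i\psi m\bigr)\cdot dr\approx G(ik\cdot r)\,e_p\cdot dr .
\end{equation}

\emph{Step 3: Fourier coefficients.} The coefficient at $l$ of a form $\approx0$ lies in the span of $l$ and $k$, so it is annihilated by $w_l$. The right-hand side of (\ref{key}) has coefficients only at $l\in\R k$. There $w_l\cdot e_p=\bar m\cdot e_p=0$ by (\ref{vec}). Hence $\psi$ satisfies (\ref{psi}), and it is the series used in the definition of $\Psi$. Now take the coefficient of (\ref{key}) at $l=k$ and multiply by $m$. Since $m\cdot m=m\cdot k=0$ and $m\cdot e_p=2\omega$, the result is (\ref{areg}).
\end{proof}

In each degree $\Phi$ and $\Psi$ map finitely supported sequences of coefficients to finitely supported ones, and the linear part of $\Phi$ is invertible. So $\Phi$ has a formal right inverse, which by Lemma \ref{inv} equals $\Psi$. Thus $\Phi\circ\Psi$ is the identity as well.

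\section{Convergence and completeness of the integrals}
\label{s6}

A single majorant controls both series. Write $f\prec\cA$ if $|\hat f(l)|\le\hat\cA(l)$ for all $l$. Let $|f|_\sigma=\sum|\hat f(l)|e^{\sigma|l|}$, which is an algebra norm, and let $D$ be the Fourier multiplier $|l|$. Given $\cA$ with nonnegative coefficients, define $\cZ$ recursively by
\begin{equation}\label{maj}
\cZ=\sum_{j\ge0}\frac{\cZ^j\,D^j\cA}{j!}.
\end{equation}
If $|\cZ|_{\sigma'}\le\sigma-\sigma'$, the right-hand side has norm at most $\sum\hat\cA(l)e^{(\sigma'+|\cZ|_{\sigma'})|l|}\le|\cA|_\sigma$. The iterates of (\ref{maj}) starting from zero increase to $\cZ$. Therefore
\begin{equation}\label{majb}
|\cA|_\sigma\le\sigma-\sigma'\quad\Longrightarrow\quad|\cZ|_{\sigma'}\le|\cA|_\sigma .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
For $\Phi$ take $\hat\cA(k)=\sum_{\omega=\pm|k|}|k||\alpha_p|$. By (\ref{phase}), $|S_{pq}|\le|k||l|$. Induction on the degree in (\ref{tree}) then gives $\sum_p|k||\hat g_p(l)|\le\hat\cZ(l)$ at $t=0$. By (\ref{der}), both $|l||\hat\phi(l)|$ and $|\hat v(l)|$ are at most $\hat\cZ(l)$ for $l\ne0$. So $\|\Phi\|_{\sigma'}\le2\|\alpha\|_\sigma$ by (\ref{majb}). The means are $\av{\phi}=Y-\frac12\av{\phi\Delta\phi}$ and $\av{v}=M-\av{v\Delta\phi}$.

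For $\Psi$ take $\hat\cA(l)=|l||\hat\phi(l)|+|\hat v(l)|$ for $l\ne0$, and $\hat\cA(0)=|\av{v\Delta\phi}|$. Then $A\prec\cA$ and $W\prec D\cA$. Since $\hat\cA(0)\le\|(\phi,v)\|_\sigma^2/\sigma$, we have $|\cA|_\sigma\le2\|(\phi,v)\|_\sigma<\sigma-\sigma'$. By (\ref{mult}) and induction on the degree in (\ref{psi}),
\[
\psi\prec\frac{\sqrt2}{|m|}\,\cZ,\qquad N(\psi)\prec\frac{\sqrt2}{|m|}\,(\cZ-\cA).
\]
The series $\cZ$ is the same for all $p$. The factor $|m|^{-1}$ cancels the factor $m$ in (\ref{areg}), and we obtain $2|k||\alpha_p|\le\hat\cA(k)+\sqrt2(\hat\cZ-\hat\cA)(k)$. For axial $k$ we have $\widehat{\phi\Delta\phi}(k)=-\widehat{(\phi_y^2+\phi_z^2)}(k)$, and $D(\cA^2)\prec2\cA D\cA$. So (\ref{aax}) gives $2|k||\alpha_p|\le\hat\cA(k)+2\widehat{\cA D\cA}(k)$. In both cases $|k||\alpha_p|\le\hat\cZ(k)$. Summing over $p$, we get $\|\alpha\|_{\sigma'}\le2|\cZ|_{\sigma'}\le4\|(\phi,v)\|_\sigma$.

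These bounds hold term by term, so both series converge and define holomorphic maps on the stated sets. If $\|\cdot\|_\sigma<\sigma/16$, the image has $\|\cdot\|_{\sigma/2}<\sigma/4$. Hence both compositions are defined, and $|\Delta\phi|<1$, so that $a\ne0$. Finitely supported sequences are dense. The formal identities of sections \ref{s4} and \ref{s5} therefore hold for the holomorphic maps, which proves (a) and (b).

By (\ref{normal}), $X_M=\partial_Y$ and $X_{I_p}=(\alpha_{-p}\partial_{-p}-\alpha_p\partial_p)/2\omega$. These fields annihilate $M$ and all the $I_q$. A power series that they annihilate does not contain $Y$, and each of its monomials has equal degrees in $\alpha_p$ and $\alpha_{-p}$. This proves (c).
\end{proof}

Because the estimates do not involve the lattice, they also apply to decaying data. On $\R^3$ we omit $Y$ and $M$, replace means by integrals, and replace sums over $\Gamma$ by $\int d^3k/(2\pi)^3$. We require the weighted densities in the definitions of $\cX_\sigma$ and $\ell_\sigma$ to lie in $L^1\cap L^\infty$, while $\|\cdot\|_\sigma$ still denotes the $L^1$ norm.

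\begin{theorem}\label{decay}
With these changes the maps $\Phi$ and $\Psi$ exist on $\R^3$ and have properties \emph{(a)} and \emph{(b)} of Theorem \ref{main}. In particular the integrals of $I_p$ against test functions of $p$ are conserved and in involution.
\end{theorem}

\begin{proof}
Each Taylor term of $\Phi$ and $\Psi$ is a multilinear Fourier multiplier. Call a tuple of wave vectors generic if all its nonempty partial sums have $k_\perp\ne0$ and no two of them are parallel. The remaining tuples form a null set. On generic tuples neither the means nor (\ref{aax}) enter, and the symbols are continuous functions that do not depend on $\Gamma$. We use these symbols to define $\Phi$ and $\Psi$ on $\R^3$.

The majorant bounds and (\ref{majb}) are unchanged, with convolution integrals in place of sums. Let $\delta=\sigma-\sigma'$. We have $|l|^j/j!\le\delta^{-j}e^{\delta|l|}$ and $|\cZ|_{\sigma'}<\delta/2$. So (\ref{maj}) and Young's inequality give
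\[
\sup e^{\sigma'|l|}\hat\cZ(l)\le\sum_{j\ge0}2^{-j}\,\sup e^{\sigma|l|}\hat\cA(l).
\]
Hence both series converge in $L^1\cap L^\infty$.

In each degree, the statements that $\Phi$ and $\Psi$ are mutually inverse and that $\Phi$ produces solutions are identities between symmetrized symbols. A generic tuple with rational coordinates lies in a lattice, so the identities hold for it by Theorem \ref{main}. By continuity they hold for all generic tuples.

The formulas for $\Omega$ and $H$ are identities between symbols on the subspace $\sum k_i=0$. They are immediate for two wave vectors. For three or more, suppose that the $k_i$ are pairwise non-parallel, have $k_{i\perp}\ne0$, and have no vanishing proper partial sum. Then the symbols of $\Phi$ that occur are continuous and the means do not enter. These conditions define an open set of full measure in the subspace, in which rational points are dense, so the same argument applies. All integrals converge absolutely by the majorant bounds, since $|k|^{-1}$ is locally square integrable on $\R^3$.
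\end{proof}

\section{Plane-wave backgrounds and optimality of the domain}
\label{s7}

We return to the torus, and for the moment allow $\varepsilon=\pm1$. Let $p$ and $q$ be regular modes with $\lambda_p\ne\lambda_q$ and $[p,q]:=p_1q_2-p_2q_1\ne0$. Put $\zeta=se^{p\cdot X}$ and $\vartheta=\zeta\,d/d\zeta$. By (\ref{lam}), the linear part of $E$ multiplies $e^{(q+jp)\cdot X}$ by $j(\lambda_q-\lambda_p)[p,q]$. The cross term of $e^{j'p\cdot X}$ and $e^{(q+jp)\cdot X}$ in the quadratic part has coefficient $j'^2[p,q](p_{\bar1}q_{\bar2}-p_{\bar2}q_{\bar1})$. Every function of $\zeta$ solves (\ref{E}). So for any power series $Z$ and $U$,
\begin{equation}\label{pp}
E\bigl(Z(\zeta)+\gamma e^{q\cdot X}U(\zeta)\bigr)=\gamma e^{q\cdot X}(\lambda_q-\lambda_p)[p,q]\bigl(\vartheta U-S_{pq}U\vartheta^2Z\bigr)+O(\gamma^2).
\end{equation}

\begin{theorem}\label{sharp}
Let $\varepsilon=1$ and $0<\sigma'\le\sigma\le1$. Let $\tilde\Phi:\{\|\alpha\|_\sigma<\delta\}\to\cX_{\sigma'}$ be holomorphic. Suppose that it has the same value and derivative at zero as $\Phi(0,0,\cdot)$, commutes with translations of $\T$, and carries $(\alpha_p)_t=\omega\alpha_p$ to the $CMA$ system. Then $\delta\le C(\sigma-\sigma')$, where $C$ depends only on $\Gamma$. If the exponential weights in the two spaces are replaced by nonnegative powers of $|k|$, no such map exists for any $\delta>0$.
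\end{theorem}

\begin{proof}
Take regular modes $p$ and $q$ with $l\notin\R k$ and $k\cdot l\ge0$. By (\ref{phase}) and (\ref{lam}), $[p,q]\ne0$. Let $\alpha_p=s$ and $\alpha_q=\gamma$, the other amplitudes being zero. By translation invariance and the condition on the flows, the corresponding solution is $Z(\zeta)+\gamma e^{q\cdot X}U(\zeta)+O(\gamma^2)$, with $Z=\zeta+O(\zeta^2)$ and $U(0)=1$. By (\ref{pp}), $U=\exp(S_{pq}\vartheta Z)$.

Fix $s$ with $|k||s|e^{\sigma|k|}<\delta$. The derivative of $\tilde\Phi$ at this point is a bounded operator, so $|e^{il\cdot r}U|_{\sigma'}\le C_s|l|e^{\sigma|l|}$, with $C_s$ independent of $q$. Evaluate $e^{il\cdot r}U$ on ${\rm Im}\,r=-\sigma'l/|l|$. There $\zeta$ runs over a circle of radius at least $|s|$. On this circle the maximum of ${\rm Re}(S_{pq}\vartheta Z)$ is at least $|S_{pq}||s|/2$, by Carath\'eodory's inequality for the first Taylor coefficient. Hence
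\[
\exp\bigl(\sigma'|l|+\tfrac12k_\perp l_\perp|s|\bigr)\le C_s|l|e^{\sigma|l|}.
\]
Replace $q$ by $jq$ and let $j\to\infty$. This gives $k_\perp l_\perp|s|\le2(\sigma-\sigma')|l|$, which is the first claim. With power weights the same argument bounds $\exp(\frac12k_\perp l_\perp|s|)$ by a power of $|l|$, which is impossible.
\end{proof}

\section{Absence of action variables in ultra-hyperbolic signature}
\label{s8}

Now let $\varepsilon=-1$. We call a mode \emph{oscillatory} if $k_\perp>|k_x|$, that is, if $\omega$ is imaginary. Every lattice has infinitely many such modes. For them $m_p$ and $\tilde m_p$ are real and linearly independent, so the divisors $\lambda_p-\lambda_q$ can be small without any compensation from the numerator of (\ref{S}). Their vanishing is the half-collinear kinematics of \cite{glssw}. The general role of such resonances for integrals of wave systems was studied by Zakharov and Schulman \cite{zs}. The proof below needs no exact resonance. The actions of the linearized equation are
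\[
I^{(2)}_p=\tfrac14\bigl(\hat\phi(k)+\hat v(k)/\omega\bigr)\bigl(\hat\phi(-k)-\hat v(-k)/\omega\bigr).
\]

\begin{theorem}\label{nogo}
Let $\varepsilon=-1$, and let the lattice and $\sigma>0$ be arbitrary. No integral of the $CMA$ system that is holomorphic near zero in $\cX_\sigma$ has a Taylor series beginning with a finite linear combination of the $I_q^{(2)}$ in which an oscillatory mode occurs. In particular, Birkhoff coordinates as in Theorem \ref{main} do not exist.
\end{theorem}

\begin{proof}
Let $F$ be such an integral and let $p$ be an oscillatory mode occurring in it. Averaging over translations of $\T$, we may assume that $F$ is translation invariant. The Taylor terms of $X_F$ then map trigonometric polynomials to trigonometric polynomials. Since $\Omega$ is closed, $X_F$ commutes with $X_H$ as a formal series. So its first component $\chi=a^{-1}\delta F/\delta v$, evaluated along any formal solution, solves the linearization of (\ref{E}) at that solution. The linear part of $X_F$ is diagonal and annihilates all but finitely many modes. We normalize $F$ so that it multiplies the mode $p$ by $1$.

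On the solution $\phi=\zeta=se^{p\cdot X}$, translation invariance gives $\chi=Z(\zeta)$ with $Z=\zeta+O(\zeta^2)$. For $l\in\Gamma$, the derivative of $\chi$ at the data of this solution in the direction $(0,e^{il\cdot r})$ has the form $e^{il\cdot r}Z_l(\zeta)$. We show that the $Z_l$ are holomorphic in a common disc, and then that they are not.

\emph{Step 1: a common disc.} Fix $s_0>0$ such that $dF$ and $d^2F$ are bounded at the data of $\zeta$ for $|s|\le s_0$. We have $a=1-k_\perp^2\zeta$, and $a$ does not change in the direction $(0,e^{il\cdot r})$. The coefficient of $\zeta^j$ in $aZ_l$, multiplied by $s^j$, is
\[
d^2F\bigl((0,e^{il\cdot r}),(0,e^{-i(l+jk)\cdot r})\bigr),
\]
which is at most $C_le^{\sigma j|k|}$ in modulus. The coefficients of $aZ$ are estimated in the same way, using $dF$. So $Z$ and all the $Z_l$ are holomorphic in a disc $|\zeta|<s_1$ that does not depend on $l$. We decrease $s_1$ so that $s_1<k_\perp^{-2}$ and $\vartheta Z\ne0$ for $0<|\zeta|<s_1$.

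\emph{Step 2: choice of $l$.} Write $m=m_p$ and $\tilde m=\tilde m_p$. The inequalities
\begin{equation}\label{cone}
0<|m\cdot l|<s_1k_\perp^2\,|\tilde m\cdot l|
\end{equation}
define a nonempty open cone in $\R^3$, because $m$ and $\tilde m$ are real and independent. So they hold for some $l\in\Gamma$. They are unchanged when a multiple of $k$ is added to $l$. After adding a large multiple, each $l+jk$ with $j\ge0$ carries two oscillatory modes $q$, both annihilated by the linear part of $X_F$.

For these modes $\lambda_q\ne\lambda_p$, since otherwise $m\cdot l=0$ by (\ref{vec}). Also $[p,q]\ne0$. Indeed $-p_1/p_2$ is the spectral parameter of $(-\omega,k)$, so $[p,q]=0$ would give $\tilde m\cdot l=0$. Finally $(k\times l)_x\ne0$, because $(m-\tilde m)\cdot l=-2i\omega(k\times l)_x/k_\perp^2$ and $|m\cdot l|<|\tilde m\cdot l|$.

\emph{Step 3: an equation for $Z_l$.} For each such $q$, Lemma \ref{sup} gives the two-mode solution
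\[
\phi=\zeta+\gamma f_q+O(\gamma^2),\qquad f_q=e^{q\cdot X}U,\qquad U=e^{S_{pq}\zeta},
\]
with $\theta_p=p\cdot X+\gamma S_{pq}f_q+O(\gamma^2)$. By (\ref{vec}), the background has $W=-k_\perp^2\zeta\tilde m$. Put $V=m-k_\perp^2\zeta\tilde m$ and $W[f]=\nabla\times(f_t,-f_z,f_y)$. The terms of first order in $\gamma$ in $(m+W)\cdot\nabla\theta_p=0$ give
\begin{equation}\label{lin}
V\cdot\nabla(S_{pq}f_q)=-ik\cdot W[f_q].
\end{equation}
Along this solution $\chi=Z(\zeta)+\gamma e^{q\cdot X}U_1(\zeta)+O(\gamma^2)$, with $U_1(0)=0$. Linearizing (\ref{pp}) we obtain
\[
\vartheta U_1=S_{pq}\bigl(\zeta U_1+U\vartheta^2Z\bigr).
\]
The only power series solution with $U_1(0)=0$ is $U_1=S_{pq}U\vartheta Z$. Thus $d\chi(f_q)=(\vartheta Z)\,S_{pq}f_q$. Since $V\cdot k=0$, the operator $V\cdot\nabla$ annihilates functions of $\zeta$. By (\ref{lin}) we therefore have, at $t=0$,
\begin{equation}\label{dchi}
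V\cdot\nabla\bigl(d\chi(f)\bigr)=-i(\vartheta Z)\;k\cdot W[f]
\end{equation}
for $f=f_q$.

This relation is linear in the Cauchy data of $f$, over power series in $s$. The data of the two plane waves over $l+jk$ are independent, and $f_q$ differs from $e^{q\cdot X}$ by terms of higher order in $\zeta$. So the vector $(0,e^{il\cdot r})$ can be written recursively as $\sum_{j\ge0}s^j(c_j^+f_{q_j^+}+c_j^-f_{q_j^-})$, where $q_j^\pm$ are the modes over $l+jk$. Hence (\ref{dchi}) holds for this vector too, and it reads
\[
i\bigl(m\cdot l-k_\perp^2\zeta\;\tilde m\cdot l\bigr)Z_l(\zeta)=(k\times l)_x\,\vartheta Z(\zeta).
\]
By (\ref{cone}) the left-hand side vanishes at a point with $0<|\zeta|<s_1$. The right-hand side does not vanish there, which is a contradiction.
\end{proof}

A functional that is holomorphic near zero in a Sobolev space restricts to $\cX_\sigma$, so the theorem covers such integrals as well. It is consistent with the hierarchy of \cite{nsky}, in which the quadratic parts involve infinitely many modes.

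\section{Conclusion}

The multi-Hamiltonian structure of $CMA$ is the same in both signatures, but its consequences near flat space are different. In Euclidean signature the $CMA$ system is canonically equivalent to the Laplace equation, on every three-torus and on $\R^3$. On the torus the products $I_p$, together with $M$, form a complete set of commuting integrals, of which the hierarchy generated from $H$ detects only one combination for each direction of the wave vector. The loss of analyticity in this equivalence has the optimal order. In ultra-hyperbolic signature the periodic problem has no analytic Birkhoff coordinates, whatever the lattice.

Our results are local near the flat solution. Theorem \ref{sharp} excludes a global holomorphic linearization of the kind considered here, but we have not decided whether complete sets of integrals of some other kind exist for large real data. Theorem \ref{nogo} concerns analytic integrals and periodic data. It leaves open the ultra-hyperbolic problem with decaying data, for which the scattering method of \cite{ms} is the natural approach.

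\begin{thebibliography}{99}
\bibitem{nsky} Nutku Y, Sheftel M B, Kalayci J and Yaz{\i}c{\i} D 2008 Self-dual gravity is completely integrable {\it J. Phys. A} {\bf 41} 395206 (arXiv:0802.2203)
\bibitem{magri} Magri F 1978 A simple model of the integrable Hamiltonian equation {\it J. Math. Phys.} {\bf 19} 1156
\bibitem{dm} Dunajski M and Mason L J 2000 Hyper-K\"ahler hierarchies and their twistor theory {\it Commun. Math. Phys.} {\bf 213} 641
\bibitem{nns} Neyzi F, Nutku Y and Sheftel M B 2005 Multi-Hamiltonian structure of Plebanski's second heavenly equation {\it J. Phys. A} {\bf 38} 8473
\bibitem{smy} Sheftel M B, Malykh A A and Yaz{\i}c{\i} D 2015 Recursion operators and bi-Hamiltonian structure of the general heavenly equation, arXiv:1510.03666
\bibitem{sy} Sheftel M B and Yaz{\i}c{\i} D 2016 Recursion operators and tri-Hamiltonian structure of the first heavenly equation of Pleba\'nski, arXiv:1605.07770
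\bibitem{sheftel} Sheftel M B 2020 Nonlocal symmetry of CMA generates ASD Ricci-flat metric with no Killing vectors, arXiv:2007.08424
\bibitem{kp} Kappeler T and P\"oschel J 2003 {\it KdV \& KAM} (Berlin: Springer)
\bibitem{penrose} Penrose R 1976 Nonlinear gravitons and curved twistor theory {\it Gen. Rel. Grav.} {\bf 7} 31
\bibitem{ms} Manakov S V and Santini P M 2006 Inverse scattering problem for vector fields and the Cauchy problem for the heavenly equation {\it Phys. Lett. A} {\bf 359} 613
\bibitem{rs} Rosly A A and Selivanov K G 1997 Gravitational SD perturbiner, arXiv:hep-th/9710196
\bibitem{bdpr} Bern Z, Dixon L, Perelstein M and Rozowsky J S 1999 Multi-leg one-loop gravity amplitudes from gauge theory {\it Nucl. Phys. B} {\bf 546} 423
\bibitem{ams} Adamo T, Mason L and Sharma A 2021 Twistor sigma models for quaternionic geometry and graviton scattering, arXiv:2103.16984
\bibitem{miller} Miller N 2024 Proof of the graviton MHV formula using Pleba\'nski's second heavenly equation, arXiv:2408.11139
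\bibitem{mansfield} Mansfield P 2006 The Lagrangian origin of MHV rules {\it J. High Energy Phys.} JHEP03(2006)037
\bibitem{at} Ananth S and Theisen S 2007 KLT relations from the Einstein-Hilbert Lagrangian {\it Phys. Lett. B} {\bf 652} 128
\bibitem{msw} Monteiro R, Stark-Much\~ao R and Wikeley S 2022 Anomaly and double copy in quantum self-dual Yang-Mills and gravity, arXiv:2211.12407
\bibitem{pleb} Pleba\'nski J F 1975 Some solutions of complex Einstein equations {\it J. Math. Phys.} {\bf 16} 2395
\bibitem{moser} Moser J 1995 On the persistence of pseudo-holomorphic curves on an almost complex torus {\it Invent. Math.} {\bf 119} 401
\bibitem{glssw} Guevara A, Lupsasca A, Skinner D, Strominger A and Weil K 2026 Single-minus graviton tree amplitudes are nonzero, arXiv:2603.04330
\bibitem{zs} Zakharov V E and Schulman E I 1988 On additional motion invariants of classical Hamiltonian wave systems {\it Physica D} {\bf 29} 283
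\end{thebibliography}

\end{document}
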